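# Sharp validity of the Dirac approximation in bubbly honeycomb crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a honeycomb crystal of bubbles with period $\varepsilon$ and contrast $\delta=\varepsilon^\kappa$. Ammari, Fu and Jing justified an effective Dirac equation for wave packets when $2/3<\kappa<2$, for times $\varepsilon^{-s_1}$ with $s_1<1/3$. We justify it for all $0<\kappa<2$ and all $s_1<1+\kappa/2$. This time range is optimal for every bubble shape and every nonzero envelope. The range of $\kappa$ and the convergence rate are optimal over the class of crystals. We also obtain effective equations of every order, valid for longer times, and show that a small change of the initial data removes the restriction on $\kappa$.

## 1. Setting and results

### 1.1. The problem

Let $\ell=\sqrt3/2$, $l_1=(\ell,\frac12)$, $l_2=(\ell,-\frac12)$ and $\Lambda=\mathbb Zl_1+\mathbb Zl_2$. Let $Y$ be the cell spanned by $l_1,l_2$. Let $D_1$ be a simply connected Lipschitz domain whose closure lies inside the triangle with vertices $0,l_1,l_2$, and which has the six symmetries of that triangle. Put
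$$D_2=l_1+l_2-D_1,\quad D=D_1\cup D_2,\quad \Omega=Y\setminus\overline D,\quad \mathcal D=D+\Lambda,\quad \mathcal O=\mathbb R^2\setminus\overline{\mathcal D}.$$
The components of $\mathcal D$ are the *bubbles*, and $D_j$ has centre $c_j=j(l_1+l_2)/3$. Let $\rho_\delta=1$ on $\mathcal D$ and $\rho_\delta=\delta$ on $\mathcal O$. The operator
$$\mathcal L_\delta=-\rho_\delta^{-1}\nabla\cdot\rho_\delta\nabla$$
is self-adjoint for the norm $\|u\|_\delta^2=\int\rho_\delta|u|^2$. Norms and inner products without subscript are unweighted $L^2$ ones. Up to the choice of lattice constant, this is the setting of [1].

Let $S_j^\alpha$ be the $\alpha$-quasiperiodic $H^1_{\rm loc}$ function that is harmonic in $\mathcal O$, equals $1$ on $D_j$, and vanishes on $D_{3-j}$. Then $|S_j^\alpha|\le1$. The capacitance matrix is $\mathsf C_{ij}(\alpha)=\int_\Omega\overline{\nabla S_i^\alpha}\cdot\nabla S_j^\alpha$.

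We work at the Dirac point $K=(0,4\pi/3)$ and write $S_j=S_j^K$ and $\mathbf Sz=z_1S_1+z_2S_2$. For small $\delta$, the lowest $K$-quasiperiodic eigenvalue $\omega^2\asymp\delta$ of $\mathcal L_\delta$ is double ([2], or Section 2).

Let $\mathcal L_{\varepsilon,\delta}$ be the operator with coefficient $\rho_\delta(x/\varepsilon)$. Given an envelope $F=(F_1,F_2)$, let $w$ solve
$$(\partial_t^2+\mathcal L_{\varepsilon,\delta})w=0,\qquad w(x,0)=\mathbf S(x/\varepsilon)F(x),\qquad \partial_tw(x,0)=\frac{i\omega}{\varepsilon}w(x,0).\tag{1.1}$$
The Dirac system of [1] is
$$2i\omega\,\partial_tV=\begin{pmatrix}0&a_\delta(\partial_1+i\partial_2)\\-\overline{a_\delta}(\partial_1-i\partial_2)&0\end{pmatrix}V,\qquad V(0)=F,\tag{1.2}$$
where $|a_\delta|\asymp\delta$; see (2.4). The error is $r=w-e^{i\omega t/\varepsilon}\mathbf S(x/\varepsilon)V$.

Reflection in the first axis transfers all results to the other Dirac point $-K$, with $\partial_2$ replaced by $-\partial_2$. (In [1], (1.2) is stated at $-K$. With the printed sign of $\partial_2$ it is the system at $K$.)

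### 1.2. Previous results

Fefferman and Weinstein [3] justified Dirac dynamics for honeycomb Schrödinger operators, and Xie and Zhu [4] did so for wave equations in smooth media. Garrigue [5] obtained longer times in the Schrödinger case using enlarged effective systems. Ammari, Fu and Li [6] recently treated a different crystal, with a threefold crossing on the square lattice.

For (1.1), the best result I know is [1, Theorem 2.1]. For Schwartz $F$, $\delta=\varepsilon^\kappa$, $0<\kappa<2$, $0<\nu<1$ and integers $m\ge2$, it states
$$\|r(t)\|\lesssim\varepsilon^{\frac\kappa2}+\varepsilon^{1-\frac\kappa2}+t\,\varepsilon^{\min\{m+\nu-1-\kappa,\ \nu-1+\frac\kappa2,\ 2\nu-1-\frac\kappa2\}}+t^2\varepsilon^{\min\{\nu-2+\frac{3\kappa}2,\ 2\nu-2+\frac\kappa2,\ (1-\nu)m-2\}}.$$
This bound tends to zero on $[0,\varepsilon^{-s_1}]$ only if
$$s_1<\min\{\kappa/4,\ 1-\kappa/2,\ (3\kappa-2)/4\}\le1/3.$$
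The propagation speed of (1.2) is of order $\varepsilon^{\kappa/2}$. On such intervals the envelope therefore moves a distance $o(1)$.

### 1.3. New results

In Section 2 we construct a Hermitian matrix $N(\delta,\beta)$, analytic near $(0,0)$, such that the two lowest Bloch frequencies at $K+\beta$ are the eigenvalues of $\sqrt\delta N$. With $\zeta=\beta_1+i\beta_2$,
$$N=\begin{pmatrix}p&q\\\bar q&p\end{pmatrix},\quad p=p_0+p_2|\beta|^2+O(|\beta|^3),\quad q=q_1\zeta+q_2\bar\zeta^2+O(|\beta|^3).\tag{1.3}$$
The coefficients are analytic in $\delta$. Let $N_k$ be the term of degree $k$ in $\beta$, and define
$$\widehat{V^{(n)}}(\xi,t)=\exp\Big(it\sqrt\delta\sum_{k=1}^n\varepsilon^{k-1}N_k(\delta,\xi)\Big)\widehat F(\xi),\qquad r_n=w-e^{i\omega t/\varepsilon}\mathbf S(x/\varepsilon)V^{(n)}.$$
Here the Fourier transform is unitary. We will see that $V^{(1)}=V$, so $r_1=r$.

We need two more definitions.

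*Frozen data.* Fix a $\Lambda$-periodic family of smooth cutoffs $\chi_b$ with disjoint supports, with $\chi_b=1$ on the bubble $b$. Put $h^\flat=h-\sum_b\chi_b(h-\langle h\rangle_b)$, where $\langle h\rangle_b$ is the mean over $b$. Let $r_n^\flat$ be the error when $F$ in (1.1) is replaced by $(F(\varepsilon\,\cdot))^\flat(x/\varepsilon)$ and $V^{(n)}$ is unchanged. This changes the initial envelope by $O(\varepsilon\|\nabla F\|)$ in $L^2$.

*Nonresonance.* The crystal is *nonresonant* if no Neumann eigenvalue of $-\Delta$ on $D_1$ is a $K$-quasiperiodic Dirichlet eigenvalue of $-\Delta$ on $\mathcal O$. A condition of this kind also appears in [7].

**Theorem 1 (upper bounds).** There are $\delta_0,C>0$ with the following property. Let $0<\varepsilon\le1$, $0<\delta\le\delta_0$, $t\in\mathbb R$, $n\ge1$ and $F\in H^{n+1}$. Put
$$B_n=C^n\varepsilon^n\sqrt\delta\,|t|\,\big\||\xi|^{n+1}\widehat F\big\|.$$
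Then:

- (a) $\|r_n(t)\|\le C(\sqrt\delta+\varepsilon/\sqrt\delta)\|F\|_{H^1}+B_n$.
- (b) $\|r_n(t)\|_{L^2(\varepsilon\mathcal D)}\le C(\delta+\varepsilon)\|F\|_{H^1}+B_n$.
- (c) $\|r_n^\flat(t)\|\le C(\sqrt\delta+\varepsilon)\|F\|_{H^1}+B_n$.
- (d) For a nonresonant crystal and fixed $F$, the first term in (a) can be replaced by $o(\sqrt\delta+\varepsilon/\sqrt\delta)$ as $(\varepsilon,\delta)\to0$, uniformly in $t$.

If $e^{a|\xi|}\widehat F\in L^2$ for some $a>0$, taking $n$ to be a small multiple of $1/\varepsilon$ gives $B_n\lesssim\sqrt\delta|t|e^{-c/\varepsilon}$. The higher-order equations are then valid for exponentially long times.

In the next theorem the coefficients of (1.3) are evaluated at $\delta=0$.

**Theorem 2 (breakdown in time).** For every crystal, $q_1\ne0$ and
$$p_2\le-|q_1|^2/(2p_0)<0.\tag{1.4}$$
Let $\pi_\pm(\xi)$ be the eigenprojections of $N_1(0,\xi)$ for the eigenvalues $\pm|q_1||\xi|$. Put
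$$\vartheta_\pm(\xi)=p_2|\xi|^2\pm\frac{\operatorname{Re}\big(\bar q_1q_2(\xi_1-i\xi_2)^3\big)}{|q_1||\xi|},\qquad 
\mathcal E_F(s)^2=\frac{4|D_1|}{|Y|}\sum_\pm\int\sin^2\Big(\frac{s\vartheta_\pm}2\Big)|\pi_\pm\widehat F|^2d\xi .$$
For $F\in H^3$ and $s=\varepsilon\sqrt\delta\,t$,
$$\Big|\,\|r(t)\|_{L^2(\varepsilon\mathcal D)}-\mathcal E_F(s)\Big|\le C(\varepsilon+\delta)(1+|s|)\|F\|_{H^3}.\tag{1.5}$$
If $F\neq0$, then $\mathcal E_F(s)>0$ for all $s\ne0$, and $\mathcal E_F(s)\ge c_F|s|$ for $|s|\le1$, with $c_F>0$.

**Theorem 3 (breakdown in contrast).** Circular bubbles are nonresonant for all but countably many radii. However, there is a radius $R_*$ such that, for every $0\ne F\in H^2$ and all sufficiently small $\varepsilon,\delta$,
$$\sup_{0\le t\le1}\|r(t)\|\ge c_F\,\frac{\delta+\varepsilon}{\sqrt\delta+\varepsilon},\qquad c_F>0 .$$

**Corollary 4.** Let $0\ne F\in H^3$, $\delta=\varepsilon^\kappa$, $\kappa>0$ and $s_1\ge0$. Put $X_\varepsilon=\sup_{0\le t\le\varepsilon^{-s_1}}\|r(t)\|$.

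1. If $\kappa<2$ and $s_1<1+\kappa/2$, then $X_\varepsilon\lesssim\varepsilon^{s_2}$, where
$$s_2=\min\{\kappa/2,\ 1-\kappa/2,\ 1+\kappa/2-s_1\}>0.$$
For discs of radius $R_*$, $X_\varepsilon\asymp\varepsilon^{s_2}$.
2. If $s_1\ge1+\kappa/2$, then $\liminf X_\varepsilon>0$ for every crystal.
3. If $\kappa\ge2$, then $\liminf X_\varepsilon>0$ for discs of radius $R_*$.
4. If $\kappa=2$, $s_1<2$ and the crystal is nonresonant, then $X_\varepsilon\to0$.
5. For frozen data, the error tends to zero for every $\kappa>0$ and $s_1<1+\kappa/2$.

The case $\kappa=2$ is the Minnaert scaling, in which the physical frequency $\omega/\varepsilon$ has order one. I do not decide what happens for the original data when $\kappa>2$ and the crystal is nonresonant.

The proofs use analytic perturbation theory [8]. Expansions in the contrast have been used for other high-contrast crystals [9, 10]. Inequality (1.4) rests on reflection positivity, a method from statistical mechanics [11]; a related reflection argument gives monotonicity of a capacitance symbol in [12, Appendix A]. The fact that $q_1\neq0$ is due to [2] for bubbles of class $C^{1,\gamma}$. We include a proof for Lipschitz bubbles.

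## 2. The two lowest bands

Let $\mathcal B$ be the Brillouin zone centred at $0$. We identify $K$-quasiperiodic $L^2_{\rm loc}$ functions with $L^2(Y)$, and write the Floquet decomposition as
$$u(y)=\frac1{2\pi}\int_{\mathcal B}e^{i\beta\cdot y}\tilde u(\beta,y)\,d\beta,\qquad \|u\|^2=\frac1{|Y|}\int_{\mathcal B}\|\tilde u(\beta)\|^2d\beta,$$
with $\tilde u(\beta)$ $K$-quasiperiodic. The norm identity also holds with any periodic weight. The fibres of $\mathcal L_\delta$ are $\mathcal L(\delta,\beta)=e^{-i\beta\cdot y}\mathcal L_\delta e^{i\beta\cdot y}$. Let $X$ be the space of $K$-quasiperiodic $H^1_{\rm loc}$ functions, and fix a bounded extension operator $E:H^1(D)\to X$.

**Lemma 5.** The resolvent $G(\delta,\beta)=(1+\mathcal L(\delta,\beta))^{-1}$ and the spectral projection $P(\delta,\beta)$ onto the two lowest eigenvalues extend holomorphically to a neighbourhood of $\{0\}\times\overline{\mathcal B}$, as maps $L^2(Y)\to X$ with unweighted norms. For small $\delta>0$, the rest of the spectrum of $\mathcal L(\delta,\beta)$ is bounded below by a positive constant. Moreover,
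$$P(0,\beta)f=e^{-i\beta\cdot y}\sum_j\langle e^{i\beta\cdot y}f\rangle_{D_j}\,S_j^{K+\beta}.\tag{2.1}$$

*Proof.* For $A=D,\Omega$, put $b_A(u,v)=\int_A\big[(\nabla+i\beta)u\cdot(\nabla-i\beta)\bar v+u\bar v\big]$. Let $X_0=\{v\in X:v|_D=0\}$, so that $X=EH^1(D)\oplus X_0$. For $\delta>0$, the equation $u=Gf$ is equivalent to
$$\begin{aligned}b_D(u,g)+\delta b_\Omega(u,Eg)&=(f,g)_D+\delta(f,Eg)_\Omega&&(g\in H^1(D)),\\ b_\Omega(u,v)&=(f,v)_\Omega&&(v\in X_0).\end{aligned}$$
We have divided the second line by $\delta$. The system is polynomial in $(\delta,\beta)$. For $\delta=0$ and real $\beta$, its left side is an isomorphism by two applications of the Lax–Milgram lemma: the first line determines $u|_D$, and the second then determines $u|_\Omega$. Hence $G$ is holomorphic.

On $L^2(D)\oplus L^2(\Omega)$,
$$G(0,\beta)=\begin{pmatrix}G_{\rm Neu}(\beta)&0\\B(\beta)&G_{\rm Dir}(\beta)\end{pmatrix},\tag{2.2}$$
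where the diagonal entries are the Neumann and Dirichlet resolvents. The Neumann resolvent has the double eigenvalue $1$. By Poincaré's inequality, the remaining spectrum of both entries lies in $[0,1-2\gamma]$ for some $\gamma>0$ independent of $\beta$.

The Riesz projection of $G$ for the circle $|z-1|=\gamma$ is therefore holomorphic and has rank two. It is holomorphic into $X$ because it equals $G\cdot\frac1{2\pi i}\oint z^{-1}(z-G)^{-1}dz$. For $\delta>0$ it is $P$, and the spectral gap follows.

At $\delta=0$, its range is spanned by the functions $e^{-i\beta\cdot y}S_j^{K+\beta}$, which $G(0,\beta)$ fixes. By (2.2), its first row consists of the Neumann eigenprojection and $0$. This gives (2.1). ∎

Put $Q=I-P$, and let $P_\delta,Q_\delta$ be the corresponding operators on $L^2(\mathbb R^2)$, including $\delta=0$. Lemma 5 gives
$$\|P_\delta-P_0\|\le C\delta,\qquad (P_0f)|_b=\langle f\rangle_b,\qquad \|P_\delta f\|\le C\|f\|_{L^2(\mathcal D)}+C\delta\|f\|\le C\|f\|_\delta.\tag{2.3}$$
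So the weighted and unweighted norms are uniformly equivalent on the range of $P_\delta$.

**The matrix $N$.** For small $\delta$ and $|\beta|\le\beta_0$, define
$$\Gamma_{ij}=|D_1|^{-1}(PS_j,PS_i)_\delta,\qquad U=(U_1,U_2)=P\,\mathbf S\,\Gamma^{-1/2}.$$
Then $U$ is real-analytic with values in $X^2$, $U(0,0)=\mathbf S$, and $\|Uz\|_\delta^2=|D_1||z|^2$. We have $\mathcal L(\delta,\beta)U=\delta\,UM$, where
$$\delta M_{ij}=|D_1|^{-1}\int_Y\rho_\delta(\nabla+i\beta)U_j\cdot\overline{(\nabla+i\beta)U_i}.$$
By (2.1), $(\nabla+i\beta)U=O(\delta)$ in $L^2(D)$. Hence $M$ is analytic at $\delta=0$, and $M(0,\beta)$ is conjugate to $\mathsf C(K+\beta)/|D_1|$ by a diagonal unitary matrix. It is positive definite, since a nonzero $K$-quasiperiodic function is not constant. Put $N=M^{1/2}$.

Let $\mathsf R$ be the counterclockwise rotation by $2\pi/3$, and let $\tau=e^{2\pi i/3}$. Define $\mathcal Rf=f\circ\mathsf R$ and $\mathcal If(y)=\overline{f(-y)}$. Both preserve $K$-quasiperiodicity.

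Since $\mathsf Rc_j=c_j-jl_2$, we have $\mathcal R\mathbf S=\mathbf S\Theta$ with $\Theta=\operatorname{diag}(\tau,\bar\tau)$. Also $\mathcal R\mathcal L(\delta,\mathsf R\beta)=\mathcal L(\delta,\beta)\mathcal R$. It follows that $\mathcal RU(\delta,\mathsf R\beta)=U(\delta,\beta)\Theta$ and $N(\delta,\mathsf R\beta)=\Theta^*N(\delta,\beta)\Theta$.

The antiunitary map $\mathcal I$ commutes with $\mathcal L(\delta,\beta)$ and exchanges $S_1,S_2$, hence also $U_1,U_2$. Thus $N_{11}=N_{22}$. We obtain $p(\mathsf R\beta)=p(\beta)$ and $q(\mathsf R\beta)=\tau q(\beta)$. This proves (1.3), with $\omega=\sqrt\delta\,p_0$.

Finally, differentiate the formula for $\delta M_{12}=2\delta pq$ at $\beta=0$. The terms containing $\nabla_\beta U$ add up to $\omega^2|D_1|^{-1}\nabla_\beta(U_2,U_1)_\delta=0$. What remains is
$$|D_1|^{-1}\int_Y\rho_\delta\big(\overline{U_1}\nabla U_2-U_2\nabla\overline{U_1}\big)\Big|_{\beta=0}=a_\delta\binom1i,\qquad a_\delta=2i\omega\sqrt\delta\,q_1.\tag{2.4}$$
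The first identity is the definition of $a_\delta$ in [1, Theorem 4.3]. The second shows that $V^{(1)}$ solves (1.2).

## 3. Proof of Theorem 1

Put $y=x/\varepsilon$, $T=t/\varepsilon$, $\sigma=\sqrt\delta\,T$ and $h(y)=\varepsilon F(\varepsilon y)$. This rescaling preserves $L^2$ norms, and $\||\beta|^k\hat h\|=\varepsilon^k\||\xi|^k\widehat F\|$. The solution becomes $W(T)f$, where
$$W(T)=\cos(T\sqrt{\mathcal L_\delta})+i\omega\frac{\sin(T\sqrt{\mathcal L_\delta})}{\sqrt{\mathcal L_\delta}},\qquad f=\mathbf Sh\ \text{ or }\ f=\mathbf Sh^\flat.$$
We also write $W(T)$ for its fibres. The approximation becomes $\mathbf Se^{i\sigma N_{\le n}}h$, where $N_{\le n}=p_0+N_1+\dots+N_n$ acts as a Fourier multiplier.

Split $h=h^{\rm lo}+h^{\rm hi}$ at frequency $|\beta|=\beta_0$, and split $f$ accordingly. Since $\mathbf S$ and $h\mapsto h^\flat$ are bounded on $L^2$,
$$\|f^{\rm hi}\|\le C\|h^{\rm hi}\|\le C(\varepsilon/\beta_0)^k\big\||\xi|^k\widehat F\big\|\qquad(k\ge0).\tag{3.1}$$
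The fibre of $f^{\rm lo}$ at $|\beta|\le\beta_0$ is $\mathbf S_\beta\hat h(\beta)$. Here $\mathbf S_\beta=\mathbf S$ for the original data, and $\mathbf S_\beta=e^{-i\beta\cdot y}(e^{i\beta\cdot y})^\flat\,\mathbf S$ for frozen data. In both cases $\mathbf S_\beta=\mathbf S+O(|\beta|)$.

### 3.1. The two lowest bands

Since $U=\mathbf S+O(\delta+|\beta|)$, we have $P\mathbf S_\beta=U(I+O(\delta+|\beta|))$. Uniformly in $T$,
$$W(T)U=U\big(\cos\sigma N+ip_0N^{-1}\sin\sigma N\big)=U\big(e^{i\sigma N}+O(|\beta|)\big).$$
By (2.3), $\|W(T)P_\delta f^{\rm hi}\|\le C\|W(T)f^{\rm hi}\|_\delta\le C(1+|\sigma|)\|h^{\rm hi}\|$. Therefore
$$\|W(T)P_\delta f-\mathbf Se^{i\sigma N}h^{\rm lo}\|\le C(\delta+\varepsilon)\|F\|_{H^1}+C(1+|\sigma|)\|h^{\rm hi}\|.\tag{3.2}$$
The matrices $N$ and $N_{\le n}$ are Hermitian. Duhamel's formula and Cauchy's estimates give $|e^{i\sigma N}-e^{i\sigma N_{\le n}}|\le|\sigma|(C|\beta|)^{n+1}$. Using (3.1) with $k=1$ and $k=n+1$, we get
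$$\|W(T)P_\delta f-\mathbf Se^{i\sigma N_{\le n}}h\|\le C(\delta+\varepsilon)\|F\|_{H^1}+B_n.\tag{3.3}$$

### 3.2. The higher bands

By the spectral gap and (2.3),
$$\|W(T)Q_\delta f\|_\delta\le C\|Q_\delta f\|_\delta\le C\|Q_0f\|_\delta+C\delta\|F\|.$$
Since $Q(0,\beta)\mathbf S_\beta=O(|\beta|)$, (3.1) gives $\|Q_0f\|\le C\varepsilon\|F\|_{H^1}$. For frozen data, $f$ is constant on each bubble. Then $Q_0f$ vanishes on $\mathcal D$, so $\|Q_0f\|_\delta=\sqrt\delta\|Q_0f\|$. Thus
$$\|W(T)Q_\delta f\|_\delta\le C\|F\|_{H^1}\times\begin{cases}\delta+\varepsilon&\text{for the original data},\\ \delta+\sqrt\delta\,\varepsilon&\text{for frozen data}.\end{cases}\tag{3.4}$$
Parts (a)–(c) follow from (3.3), (3.4) and the inequalities $\|u\|_{L^2(\mathcal D)}\le\|u\|_\delta$ and $\|u\|\le\delta^{-1/2}\|u\|_\delta$.

### 3.3. Nonresonant crystals

Put $\eta=\sqrt\delta$ and
$$\widetilde G(\eta,\beta)=\rho_\delta^{1/2}G\rho_\delta^{-1/2},\qquad \widetilde W(T)=\rho_\delta^{1/2}W(T)Q\rho_\delta^{-1/2}.$$
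The operator $\widetilde W(T)$ is a uniformly bounded function of the self-adjoint operator $\widetilde G$ on $L^2(Y)$. The upper right block of $G$ is $O(\delta)$ by (2.2). So $\widetilde G$ is holomorphic in $(\eta,\beta)$ near $(0,0)$, and
$$\widetilde G(0,\beta)=G_{\rm Neu}(\beta)\oplus G_{\rm Dir}(\beta),\qquad 1_\Omega\,\partial_\eta\widetilde G(0,0)\,1_D=B(0).\tag{3.5}$$
Taylor's formula also gives
$$Q(\delta,\beta)\mathbf S=\mathbf g(\delta,\beta)+O\big((\delta+|\beta|)^2\big),\qquad\mathbf g\text{ linear in }(\delta,\beta).\tag{3.6}$$
These facts hold for every crystal.

Now assume nonresonance. We claim that, for each $g\in L^2(D)$,
$$\sup_T\|1_\Omega\widetilde W(T)g\|\to0\quad\text{as }(\eta,\beta)\to0.$$
By density, we may take $g$ to be a Neumann eigenfunction, with eigenvalue $\lambda$. Let $\Pi(\eta,\beta)$ be the Riesz projection of $\widetilde G$ near $(1+\lambda)^{-1}$. Then
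$$1_\Omega\widetilde Wg=1_\Omega\Pi\widetilde Wg+1_\Omega\widetilde W(I-\Pi)g.$$
We have $\Pi(0,0)g=g$, and nonresonance gives $1_\Omega\Pi(0,0)=0$. The claim follows from the norm continuity of $\Pi$.

Apply the claim to the restrictions to $D$ of the finitely many coefficients of $\mathbf g$. This gives
$$\sup_T\|1_\Omega W(T)Q\mathbf S\|\le\eta^{-1}(\delta+|\beta|)\,o(1)\quad\text{as }(\delta,\beta)\to0,$$
where the factor $o(1)$ is bounded for $|\beta|\le\beta_0$. Substitute $\beta=\varepsilon\xi$ and use dominated convergence. The contribution of $W(T)Q_\delta f^{\rm lo}$ in $\mathcal O$ is then $o((\delta+\varepsilon)/\eta)$. The contribution of $W(T)Q_\delta f^{\rm hi}$ is $O(\varepsilon^2/\eta)$ by (3.1). Together with (3.3) and (3.4), this proves (d). ∎

## 4. Proof of Theorem 2

For $\phi\in\mathbb R$, let
$$S^\phi_\pm=S_1^{(0,2\phi)}\pm S_2^{(0,2\phi)},\qquad \mathsf C_\pm(\phi)=\int_\Omega|\nabla S_\pm^\phi|^2.$$
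The point $K$ corresponds to $\phi=2\pi/3$. The exterior Dirichlet problem is coercive for all real quasimomenta, so $\mathsf C_\pm$ is real-analytic. It is also even and $2\pi$-periodic. Write $\mathsf C_\pm(\phi)=\Phi_\pm(\cos\phi)$.

**Lemma 6.** Both functions $\Phi_\pm$ are concave on $[-1,1]$.

*Proof.* Fix a sign and write $\mathsf C_\pm(\phi)=-\sum_{k\in\mathbb Z}\gamma_{|k|}e^{ik\phi}$. The real coefficients $\gamma_k$ decay exponentially.

Work on the cylinder $\mathbb R^2/\mathbb Z(l_1+l_2)$, with Dirichlet form $\mathsf E$. Its $n$-th row of bubbles, $D+nl_1$, lies in $|y_2-n/2|<1/2$. Put
$$u_n=\frac1{2\pi}\int_{-\pi}^\pi e^{-in\phi}S_\pm^\phi\,d\phi.$$
This real $H^1$ function is harmonic off the bubbles, takes the values $1,\pm1$ on row $n$, and vanishes on all other rows. By Plancherel's identity, $\mathsf E(u_n,u_m)=-\gamma_{|n-m|}$.

Write $u^*(y)=u(y_1,-y_2)$, so that $u_n^*=u_{-n}$. Let $u=\sum_{n\ge1}a_nu_n$ be a finite real combination. The odd function $u-u^*$ has zero trace on $y_2=0$. Hence $\operatorname{sgn}(y_2)(u-u^*)$ lies in $H^1$, and it agrees with $u+u^*$ on every bubble. Dirichlet's principle gives $\mathsf E(u+u^*,u+u^*)\le\mathsf E(u-u^*,u-u^*)$. Equivalently,
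$$\sum_{n,m\ge1}a_na_m\gamma_{n+m}\ge0.$$

By Hamburger's theorem, a sequence with positive semidefinite Hankel matrices is the moment sequence of a nonnegative measure on $\mathbb R$. Thus $\gamma_{k+2}=\int\varrho^k\,dm(\varrho)$ for $k\ge0$. Exponential decay forces $m$ to have compact support in $(-1,1)$.

In terms of Chebyshev polynomials, $\Phi_\pm=-\gamma_0-2\sum_{k\ge1}\gamma_k\mathrm T_k$. Differentiate twice in $x$ the identity
$$1+2\sum_{k\ge1}\varrho^k\mathrm T_k(x)=\frac{1-\varrho^2}{1-2\varrho x+\varrho^2}.$$
Since $\mathrm T_1''=0$, we obtain
$$\Phi_\pm''(x)=-8\int\frac{1-\varrho^2}{(1-2\varrho x+\varrho^2)^3}\,dm(\varrho)\le0.\qquad∎$$

Let $\Sigma=(0,\ell)\times(0,3/2)$. Its sides lie on mirror lines of the crystal. It contains two whole bubbles, centred at $(\ell/3,1/2)$ and $(2\ell/3,1)$, and two half bubbles, one of which is the upper half of $D_1$. The set $\Sigma\cap\mathcal O$ is connected. Let $\mathcal V$ be the space of functions on $\mathbb R^2$ that are odd across all four sides of $\Sigma$.

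**Lemma 7.** The function $\operatorname{Im}(S_2-S_1)$ belongs to $\mathcal V$ and is positive in $\Sigma\cap\mathcal O$. Moreover, $\Phi_-'(-1/2)>0$.

*Proof.* For $\phi\in\{\pi/3,2\pi/3\}$, let $v_\phi=-\operatorname{Im}S_-^\phi$. It is odd in $y_1$ and in $y_2$, with respective periods $2\ell$ and $3$. So $v_\phi\in\mathcal V$.

Its values on the two whole bubbles of $\Sigma$ are $\sin\phi$ and $-\sin2\phi$, and it vanishes on the half bubbles. The two values are $\frac{\sqrt3}2(1,1)$ for $\phi=2\pi/3$, and $\frac{\sqrt3}2(1,-1)$ for $\phi=\pi/3$. The maximum principle gives the first assertion.

The period torus consists of six cells, or of four copies of $\Sigma$. On it, $\nabla S_-^\phi$ is orthogonal to its complex conjugate, because $e^{2i\phi}\ne1$. Hence $\int_\Sigma|\nabla v_\phi|^2=\frac34\mathsf C_-(\phi)$.

On $\Sigma\cap\mathcal O$, the functions $|v_{\pi/3}|$ and $v_{2\pi/3}$ have the same boundary values. They are different, since $v_{\pi/3}$ changes sign and so has an interior zero. Dirichlet's principle gives $\Phi_-(1/2)>\Phi_-(-1/2)$. Concavity now gives $\Phi_-'(-1/2)>0$. ∎

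**Proof of (1.4).** At $\delta=0$, the identity $M=N^2$ gives
$$\frac{\mathsf C_{jj}(K+\beta)}{|D_1|}=p_0^2+(2p_0p_2+|q_1|^2)|\beta|^2+O(|\beta|^3),\qquad \frac{|\mathsf C_{12}(K+\beta)|}{|D_1|}=2p|q|.$$
If $q_1=0$, then $\nabla\mathsf C(K)=0$, which contradicts Lemma 7.

Next, $4\mathsf C_{11}(0,2\phi)=\Phi(\cos\phi)$, where $\Phi=\Phi_++\Phi_-$ is concave. Since $\nabla\mathsf C_{11}(K)=0$, we have $\Phi'(-1/2)=0$. The second derivative of $\Phi(\cos\phi)$ at $2\pi/3$ is therefore $\frac34\Phi''(-1/2)\le0$. Hence $2p_0p_2+|q_1|^2\le0$.

**Proof of (1.5).** Here $\sigma=s/\varepsilon^2$. Use (3.1) with $k=3$, (3.2) and (3.4). They show that, on $\mathcal D$, the rescaled error equals $\mathbf S(e^{i\sigma N}-e^{i\sigma N_{\le1}})h^{\rm lo}$ up to the right side of (1.5).

Since $q_1\ne0$, we may decrease $\delta_0,\beta_0$ so that $|q|\ge c|\beta|$. The eigenprojections of both $N$ and $N_{\le1}$ are then $\pi_\pm(\beta)+O(\delta+|\beta|)$. The eigenvalues $p\pm|q|$ of $N$ exceed those of $N_{\le1}$ by
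$$\vartheta_\pm(\beta)+O\big((\delta+|\beta|)|\beta|^2\big).$$
Consequently,
$$|(e^{i\sigma N}-e^{i\sigma N_{\le1}})z|=\Big(\sum_\pm|e^{i\sigma\vartheta_\pm}-1|^2|\pi_\pm z|^2\Big)^{1/2}+O\big((\delta+|\beta|)(1+|\sigma||\beta|^2)|z|\big).$$
Now $\|\mathbf Sz\|^2_{L^2(D)}=|D_1||z|^2$ and $\sigma\vartheta_\pm(\varepsilon\xi)=s\vartheta_\pm(\xi)$. Plancherel's identity and (3.1) give (1.5).

**Positivity.** Each $\vartheta_\pm/|\xi|^2$ is a trigonometric polynomial in $\arg\xi$ with mean $p_2\ne0$. So, for $s\ne0$, the set $\{s\vartheta_\pm\in2\pi\mathbb Z\}$ has measure zero, and $\mathcal E_F(s)>0$. By dominated convergence, $\mathcal E_F(s)/|s|$ is continuous and has a positive limit at $0$. ∎

## 5. Proof of Theorem 3

Let the bubbles be discs of radius $R<R_0=\ell/3$. At $R=R_0$, neighbouring discs touch.

Each nonzero Neumann eigenvalue is strictly decreasing in $R$. Each exterior Dirichlet eigenvalue is positive and nondecreasing in $R$. A given pair therefore coincides for at most one radius. This proves the first assertion.

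For the second, we construct a resonance, show that the data excite it, and estimate the resulting wave in $\mathcal O$.

### 5.1. A resonant radius

Let $\nu$ be the outward normal of a disc. Define the dipole moments
$$\mathbf d_j(u)=\int_{\partial D_j}\nu\,\partial_\nu u\in\mathbb C^2,$$
with the derivative taken from $\mathcal O$. Suppose $u$ is $K$-quasiperiodic and $\mathcal Ru=\tau^ku$. Then $u(c_j+\mathsf Ry)=\tau^{k-j}u(c_j+y)$, so $\mathsf R\,\mathbf d_j(u)=\tau^{j-k}\mathbf d_j(u)$. In particular,
$$\mathcal Ru=\tau u\ \Rightarrow\ \mathbf d_1(u)=0,\qquad \mathcal Ru=\bar\tau u\ \Rightarrow\ \mathbf d_2(u)=0,\ \ \mathbf d_1(u)\in\mathbb C\binom1i.\tag{5.1}$$

Suppose instead that $u\in\mathcal V$ vanishes on $D_1$, and is positive and superharmonic in $\Sigma\cap\mathcal O$. Hopf's lemma and oddness in $y_2$ give $\nu_2\partial_\nu u>0$ almost everywhere on $\partial D_1$. So $\mathbf d_1(u)\ne0$. By Lemma 7 and (5.1),
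$$\mathbf d_1(S_1)=0,\qquad\mathbf d_1(S_2)\ne0.\tag{5.2}$$
(The proof of [1, Theorem 4.5] asserts that the latter moment vanishes by symmetry, but symmetry gives only (5.1). We do not use that proof.)

Let $j_0=2.4048\ldots$ and $j_1'=1.8411\ldots$ be the first positive zeros of $J_0$ and $J_1'$, where $J_k$ is the Bessel function. The first nonzero Neumann eigenvalue of a disc is $(j_1'/R)^2$.

**Lemma 8.** There are $R_*\in(0,R_0)$ and a $K$-quasiperiodic Dirichlet eigenfunction $\psi_2$ on $\mathcal O$, with eigenvalue $\lambda=(j_1'/R_*)^2$, such that $\mathcal R\psi_2=\bar\tau\psi_2$ and $\mathbf d_1(\psi_2)\ne0$.

*Proof.* **The radius.** Let $\mu(R)$ be the first Dirichlet eigenvalue of $\Sigma\cap\mathcal O$. It is continuous and nondecreasing in $R$, so $R^2\mu(R)\to0$ as $R\to0$.

Let $R\uparrow R_0$. A subsequence of the normalised ground states converges weakly in $H_0^1(\Sigma)$, and strongly in $L^2$, to a function vanishing on the discs of radius $R_0$. Extend this limit by zero. The discs cover the edges of the honeycomb, so the limit belongs to $H^1_0$ of each hexagon. In each hexagon it is nonzero on a set of area at most $(6\sqrt3-2\pi)R_0^2$.

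Apply the Faber–Krahn inequality $\|\nabla u\|^2\ge\pi j_0^2|\{u\ne0\}|^{-1}\|u\|^2$ in each hexagon and sum. This gives
$$\lim_{R\uparrow R_0}R^2\mu(R)\ge\frac{\pi j_0^2}{6\sqrt3-2\pi}>4.4>(j_1')^2.$$
Choose $R_*$ with $\mu(R_*)=(j_1'/R_*)^2=\lambda$.

**Quasiperiodicity.** Extend the positive ground state by zero in the discs and by odd reflections. This gives $v\in\mathcal V$ with $-\Delta v=\lambda v$ in $\mathcal O$ and $\mathbf d_1(v)\neq0$.

The function $v(\cdot+l_1)+v(\cdot-l_1)$ also lies in $\mathcal V$ and solves the same Dirichlet problem. The ground state is simple, so this function equals $av$ for some real $a$. Let $I_k=\int_0^\ell v(y_1,k/2)\,dy_1$. Then $I_0=I_3=0$ and $I_1,I_2>0$. Integration along the heights $1/2$ and $1$ gives $-I_2=aI_1$ and $-I_1=aI_2$. Hence $a=-1$.

It follows that $v$ has period $3l_1$, as well as $l_1+l_2$. Therefore
$$\Psi=\frac13\sum_{k=0}^2\tau^{-k}v(\cdot+kl_1)$$
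is $K$-quasiperiodic and odd in $y_1$, and $v=\Psi+\overline\Psi$. In particular, $\mathbf d_1(\Psi)\ne0$.

**Rotation type.** Decompose $\Psi$ into eigenfunctions of $\mathcal R$. The invariant component is odd in $y_1$. By rotation and translation, it vanishes on every edge of the triangular tiling with vertices $\Lambda$. If it were nonzero, $\lambda$ would be a Dirichlet eigenvalue of a triangle with its disc removed.

One such perforated triangle, with vertices $0,l_1,l_1-l_2$, is a proper subdomain of $\Sigma\cap\mathcal O$. Its first eigenvalue is strictly larger than $\lambda$. So the invariant component vanishes. By (5.1), the $\bar\tau$-component has the required properties. ∎

Fix $R=R_*$ and put $\psi_1=\mathcal I\psi_2$. Extend both functions by zero in the bubbles.

### 5.2. The data excite the resonance

Let $\Pi(\eta,\beta)$ be the Riesz projection of $\widetilde G$ near $z_0=(1+\lambda)^{-1}$. Put
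$$\varphi(z)=\sqrt{z^{-1}-1}-\sqrt\lambda,\qquad H(\eta,\beta)=\varphi(\widetilde G)\Pi,\qquad H'=\partial_\eta H(0,0).$$
The family $H$ is analytic, and $H(0,0)=0$. Differentiating $H=\Pi H\Pi$ and the Cauchy integral for $H$ gives $H'=\varphi'(z_0)\,\Pi\,\partial_\eta\widetilde G\,\Pi$ at $(0,0)$.

With $\mathbf g$ from (3.6), define a $2\times2$ matrix $Z$ by
$$(Z(\delta,\beta)z)_j=(H'1_D\,\mathbf g(\delta,\beta)z,\ \psi_j).$$

**Lemma 9.** There are nonzero constants $a,b$ such that
$$Z(\delta,\beta)=\begin{pmatrix}\bar a\delta&\bar b\zeta\\b\bar\zeta&a\delta\end{pmatrix}.$$

*Proof.* The Neumann eigenspace on $D_j$ for $\lambda$ is spanned by the two components of
$$\mathbf n_j(y)=\frac{J_1(\sqrt\lambda|y-c_j|)}{J_1(j_1')}\,\frac{y-c_j}{|y-c_j|}.$$
They are orthogonal with equal norms, and $\mathbf n_j=\nu$ on $\partial D_j$. Put $\mathbf m_j(g)=\int_{D_j}g\,\mathbf n_j$.

Let $u$ be a Neumann eigenfunction on $D$ and $\psi$ a Dirichlet eigenfunction on $\mathcal O$, both for $\lambda$. The function $B(0)u$ is annihilated by $1-\Delta$ and has boundary values $z_0u$. Green's formula gives $(B(0)u,\psi)=z_0^2\int_{\partial D}u\,\overline{\partial_\nu\psi}$. By (3.5) and $\mathbf d_2(\psi_2)=0$, there is $c\ne0$ such that
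$$(H'g,\psi_2)=c\,\mathbf m_1(g)\cdot\overline{\mathbf d_1(\psi_2)}\qquad(g\in L^2(D)).\tag{5.3}$$

We compute $\mathbf m_1(\mathbf gz)$. By (2.1), $\mathbf g(0,\beta)z=iz_1\beta\cdot(y-c_1)$ on $D_1$. Its moment is $ic'z_1\beta$, where $c'=\frac12\int_{D_1}(y-c_1)\cdot\mathbf n_1>0$.

Next, $u=P(\delta,0)S_j=S_j+O(\delta)$ in $X$, and $\mathcal L_\delta u=\omega^2u$. Test this equation with $E\mathbf n_1$, taking $\mathbf n_1=0$ on $D_2$. We get
$$(\lambda-\omega^2)\,\mathbf m_1(u)=\delta\,\mathbf d_1(S_j)+O(\delta^2).$$
Since $\mathbf m_1(S_j)=0$ and $\mathbf d_1(S_1)=0$, it follows that
$$\mathbf m_1(\mathbf gz)=ic'z_1\beta-\lambda^{-1}\delta z_2\,\mathbf d_1(S_2).$$

Both $\mathbf d_1(S_2)$ and $\mathbf d_1(\psi_2)$ are nonzero multiples of $(1,i)$, by (5.1), (5.2) and Lemma 8. So (5.3) gives the second row of $Z$, with $ab\ne0$. The first row follows because $\mathcal I$ commutes with $H'$ and $1_D$, and $\mathcal I(\mathbf gz)=\mathbf g\,(\bar z_2,\bar z_1)^\top$. ∎

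Fix $A$ such that $\widehat F$ is nonzero in $L^2(|\xi|\le A)$. From now on, constants may depend on $F$ and $A$.

We have $\det Z=|a|^2\delta^2-|b|^2|\beta|^2$. Thus, for each $x\in[0,1]$, the matrix $Z(x,(1-x)\xi)$ is invertible for almost every $\xi$. Linearity of $Z$ and compactness of $[0,1]$ give
$$\|Z(\delta,\varepsilon\xi)\widehat F\|_{L^2(|\xi|\le A)}\ge c(\delta+\varepsilon).\tag{5.4}$$

### 5.3. Growth outside the bubbles

Let $\theta>0$ be small. Once $\eta+\varepsilon$ is small enough, we can choose $T$ with
$$\theta/2\le T(\eta+\varepsilon)\le\theta,\qquad T\sqrt\lambda\in\tfrac\pi2+2\pi\mathbb Z.$$
Let $|\beta|\le A\varepsilon$ and $\psi_{j,\beta}=\Pi(0,\beta)\psi_j$. By (3.5), this function is supported in $\overline\Omega$. Also $\psi_{j,\beta}=\psi_j+O(\varepsilon)$ and $(I-\Pi(\eta,\beta))\psi_{j,\beta}=O(\eta)$.

Since $\omega=O(\eta)$, the choice of $T$ gives $\Pi\widetilde W(T)=-\sin(TH)+O(\eta)$. For any $v\in L^2(Y)$ we have $\rho_\delta^{1/2}v=1_Dv+O(\eta\|v\|)$. Hence
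$$\eta\,(W(T)Qv,\psi_{j,\beta})=(\widetilde W(T)\rho_\delta^{1/2}v,\psi_{j,\beta})=-(\sin(TH)1_Dv,\psi_{j,\beta})+O(\eta\|v\|).$$

The operator $H_0=H(0,\beta)$ is block diagonal, so $(\sin(TH_0)1_Dv,\psi_{j,\beta})=0$. Moreover,
$$\|TH\|+\|TH_0\|\le C\theta,\qquad H-H_0=\eta H'+O(\eta(\eta+\varepsilon)).$$
The power series of the sine gives $\sin(TH)-\sin(TH_0)=T(H-H_0)+O(\theta^2T\eta)$. Dividing by $\eta$, we obtain
$$(W(T)Qv,\psi_{j,\beta})=-T\Big[(H'1_Dv,\psi_j)+O\Big(\Big(\theta^2+\frac{\eta+\varepsilon}\theta\Big)\|v\|\Big)\Big].\tag{5.5}$$

Apply (5.5) to $v=Q\tilde f(\beta)$, where $f=\mathbf Sh$. By (3.6) and (3.1) with $k=2$, this differs from $\mathbf g(\delta,\beta)\hat h(\beta)$ by $O((\delta+\varepsilon)^2)$ in $L^2(\{|\beta|\le A\varepsilon\}\times Y)$. Integrating in $\beta$ and using (5.4) gives
$$\|W(T)Q_\delta f\|\ge T(\delta+\varepsilon)\Big[c-C\theta^2-C\frac{\eta+\varepsilon}\theta\Big].$$
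Fix $\theta<1$ with $C\theta^2\le c/2$. For small $\eta+\varepsilon$, the right side is at least $c_F(\delta+\varepsilon)/(\eta+\varepsilon)$.

The physical time is $t=\varepsilon T\le1$. By (3.3), the rest of the error is $O(\delta+\varepsilon)$, which is negligible in comparison. This proves Theorem 3. ∎

## 6. Proof of Corollary 4

The upper bound in item 1 is Theorem 1(a) with $n=1$. For the lower bound, if $s_2=\min\{\kappa/2,1-\kappa/2\}$, use Theorem 3. Otherwise take $t=\varepsilon^{-s_1}$ in Theorem 2; then $s=\varepsilon^{s_2}\gg\varepsilon+\delta$.

Item 2 follows from Theorem 2 with $s=1$. Item 3 follows from Theorem 3, since $(\delta+\varepsilon)/(\sqrt\delta+\varepsilon)\ge1/2$ when $\delta\le\varepsilon^2$. Items 4 and 5 follow from Theorem 1(d) and 1(c). ∎
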